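\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Piecewise hereditary noetherian PI rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\filt}{filt}
\newcommand{\md}{\mathrm{mod}\textrm{-}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clO}{\mathcal{O}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\clZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\thk}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem*{thm:main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
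\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}

\begin{document}

\begin{abstract}
We extend Happel's classification of hereditary categories with a tilting object to all noetherian rings satisfying a polynomial identity. Up to derived equivalence, the connected piecewise hereditary ones are hereditary artinian rings, hereditary orders over Dedekind domains, and squids. The classification fails both for right artinian PI rings and for noetherian domains.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quasi--tilted algebras were introduced by Happel, Reiten and Smal\o{} \cite{HRS} as a common generalization of tilted and canonical algebras. The central problem of the theory was whether there are essentially different examples. After partial results by Lenzing \cite{L} and by Happel and Reiten \cite{HR1}, it was solved by Happel \cite{H} over algebraically closed fields and by Happel and Reiten \cite{HR2} over arbitrary fields. For a connected finite dimensional algebra $R$, the following are equivalent:
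\begin{enumerate}
\item[(a)] $R$ is \emph{piecewise hereditary}, that is, $D^b(\md R)\cong D^b(\clH)$ for a hereditary abelian category $\clH$;
\item[(b)] $R$ is derived equivalent to a hereditary algebra or to a squid algebra (equivalently, to a canonical algebra \cite{R2}).
\end{enumerate}

In 2009, \v S\v tov\'\i\v cek, Kerner and Trlifaj \cite{SKT} extended the homological part of the theory to right noetherian rings. They proved that such a ring is quasi--tilted if and only if it is almost hereditary. Their non--artinian examples are the serially tilted rings of Colby and Fuller \cite{CF}, which are derived equivalent to hereditary rings. This raises the classification problem again, now without a base field. The commutative case follows from the work of Buchweitz and Flenner \cite{BF}: only fields and Dedekind domains occur. We are not aware of an earlier answer even for $\Z$--orders.

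Here we solve the problem for all noetherian rings with a polynomial identity (PI), and so for all module--finite algebras over commutative noetherian rings.

\begin{thm:main}
The following are equivalent for a connected noetherian PI ring $R$:
\begin{enumerate}
\item[(i)] $R$ is piecewise hereditary;
\item[(ii)] $R$ is derived equivalent to an almost hereditary noetherian ring;
\item[(iii)] $R$ is derived equivalent to a hereditary artinian PI ring, to a hereditary order over a Dedekind domain, or to a squid.
\end{enumerate}
Moreover, there exist an almost hereditary right artinian PI ring and an almost hereditary noetherian domain, neither of which is derived equivalent to a right hereditary ring or to an artinian ring.
\end{thm:main}

Here \emph{noetherian} and \emph{artinian} refer to both sides. Squids are the artinian rings of Definition~\ref{defn:squid}. So the last statement says that neither the polynomial identity nor the two--sided chain condition can be dropped.

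The proof does not use the theorem of Happel and Reiten, and gives a new proof of it. This is needed already for artinian PI rings, whose $\Hom$--spaces need not be finite dimensional over the centre. The main step is to refine an exceptional sequence until its extreme terms occur with very large multiplicity in a fixed tilting object. Such terms map injectively, or surjectively, to their nearby Auslander--Reiten translates. Comparing the two ends of the sequence then produces a directing or a periodic object.

Several tools are adapted from earlier work. Refinement of exceptional sequences is the reduction of Schofield and Ringel \cite{R3}, used here in a situation where it does not terminate. Perpendicular categories come from \cite{GL} and are also basic in \cite{H,HR1}. The use of monomorphisms and epimorphisms between translates of a brick is modelled on Kerner's work \cite{Ker}.

Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:frames} we construct substitutes for Serre duality and for exceptional sequences. Section~\ref{sec:stable} describes a category in terms of a subcategory without finite projectives, and Section~\ref{sec:minimal} treats the minimal such subcategories. The classification is completed in Section~\ref{sec:class}, and the two counterexamples are given in Section~\ref{sec:expl}.

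\section{Preliminaries}
\label{sec:prelim}

Modules are right modules, and $\per R$ is the category of perfect complexes over $R$. In a triangulated category we write $\Ext^1(X,Y)=\Hom(X,Y[1])$ and $\Hom^*(X,Y)=\bigoplus_i\Hom(X,Y[i])$. The perpendicular categories $X^\perp$ and ${}^\perp X$ refer to $\Hom^*$, and $\thk X$ is the thick subcategory generated by $X$. An object $X$ is a \emph{brick} if $\End X$ is a division ring, and it is \emph{exceptional} if in addition $\Hom^*(X,X)=\End X$. If $T\in\per R$ and $\Hom^*(T,T)=\End T$, then $T$ is \emph{tilting} in $\thk T$, and $\thk T\cong\per(\End T)$ by \cite{Ric,Kel}.

A thick subcategory $\W$ is \emph{admissible} if its inclusion has a left adjoint $\pi^L_\W$ and a right adjoint $\pi^R_\W$. A semiorthogonal sequence of admissible subcategories generates an admissible subcategory \cite{BK}.

A \emph{hereditary heart} is the heart $\clH$ of a bounded t--structure such that $\Hom(\clH,\clH[i])=0$ for $i\ge2$; see \cite{CR}. Every object is then a direct sum of shifts of objects of $\clH$. Hence $\W\cap\clH$ is a hereditary heart in each thick subcategory $\W$. On $\clH$, the functor $\Ext^1$ turns monomorphisms in the first variable and epimorphisms in the second into surjections. We use this without further mention. An indecomposable object $X$ lies in $\clH[\ell(X)]$ for a unique integer $\ell(X)$, its \emph{level}. For indecomposable $X$ and $Y$ we have
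\begin{equation}\label{eq:level}
\Hom(X,Y)\ne0\ \text{ or }\ \Ext^1(Y,X)\neq0\quad\Longrightarrow\quad \ell(X)\le\ell(Y).
\end{equation}

The first part of the next lemma is due to Happel and Ringel \cite{HRi}.

\begin{lem}\label{lem:HR}
Let $\clH$ be a hereditary heart and $X,Y\in\clH$ with $\Ext^1(Y,X)=0$.
\begin{enumerate}
\item If $X$ and $Y$ are bricks, every non--zero map $X\to Y$ is monic or epic.
\item If $X=Y$ is indecomposable, then $\End X$ is semiprime.
\end{enumerate}
\end{lem}

\begin{proof}
Factor $0\ne f\colon X\to Y$ as $f=me$ through its image $I$. Since $\Ext^1(Y/I,X)\to\Ext^1(Y/I,I)$ is onto, there is an exact sequence $0\to X\to I\oplus Z\to Y\to0$ whose components at $I$ are $e$ and $m$. It splits. In case (1), $I$ therefore has a summand $X$ or $Y$, so $e$ or $m$ is invertible.

For (2), suppose $f(\End X)f=0$, that is, $e(\End X)m=0$. The splitting gives $1_I=ea+bm$, and $eabm=0$. So $\varepsilon=ea$ and $a\varepsilon e\in\End X$ are idempotent. If $a\varepsilon e=1$, then $e$ is invertible. If $a\varepsilon e=0$, then $\varepsilon=0$ and $bm=1$, so $m$ is invertible. Both contradict $em=0$.
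\end{proof}

\begin{lem}\label{lem:per}
If $R$ is noetherian and $\per R$ has a hereditary heart $\clH$, then $\per R=D^b(\md R)$.
\end{lem}

\begin{proof}
As $R$ has summands in only finitely many shifts of $\clH$, there is $s$ such that each object of $\clH$ has its cohomology modules in an interval of length $s$. Truncate a projective resolution of $X\in\md R$ at a length greater than $s$, and decompose it into shifts of objects of $\clH$. No summand contributes to both cohomology modules. So $X$ is a summand of a perfect complex.
\end{proof}

We need the following facts from ring theory; see \cite{MR} for those without a reference.
\begin{enumerate}
\item[(P1)] A primitive PI ring is simple and finite dimensional over its centre.
\item[(P2)] A bimodule which is noetherian on both sides and artinian on one side is artinian on the other (Lenagan).
\item[(P3)] Each essential right ideal of a semiprime noetherian PI ring contains a central regular element.
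\item[(P4)] A hereditary semiprime noetherian ring is a product of prime rings, and its factors by essential right ideals have finite length. A non--artinian hereditary noetherian prime PI ring is a hereditary order over its centre, which is a Dedekind domain \cite{RS}.
\item[(P5)] If $A$ and $R$ are noetherian PI rings and ${}_AM_R$ is finitely generated on both sides, then so is each $\Ext^i_R(M,R)$ \cite[Theorem 3.5]{SZ}.
\end{enumerate}
The endomorphism ring of a perfect complex over a PI ring $R$ is PI, since it is a subquotient of a matrix ring over $R$. The next lemma is known, compare \cite{DS}.

\begin{lem}\label{lem:dual}
Let $G,G'$ be PI division rings and ${}_{G'}V_G$ a bimodule of finite dimension on both sides. Then both duals of $V$ have the same dimension as $V$ over $G$, and also over $G'$.
\end{lem}

\begin{proof}
Both dualities are exact, so we may assume that $V$ is a simple bimodule. The centres $K,K'$ of $G,G'$ generate a subfield $E$ of its endomorphism ring, finite over both. Using reduced traces, we get bimodule isomorphisms
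\[\Hom_G(V,G)\cong\Hom_K(V,K)\cong\Hom_E(V,E)\cong\Hom_{K'}(V,K')\cong\Hom_{G'}(V,G').\]
The first term has the required dimension over $G$, and the last one over $G'$.
\end{proof}

Such a bimodule is \emph{tame} if the product of its two dimensions is $4$. By Lemma~\ref{lem:dual}, the theory of reflection functors \cite{DR,R1} applies to $\Lambda=\left(\begin{smallmatrix}G'&V\\0&G\end{smallmatrix}\right)$; see also \cite{CN}. The indecomposable modules are preprojective, regular or preinjective. If $X$ belongs to an earlier class than $Y$, then $\Hom(Y,X)=0=\Ext^1(X,Y)$. The regular modules form an exact abelian subcategory, and their classes in $K_0$ lie on the line fixed by the Coxeter transformation.

\begin{defn}\label{defn:squid}
Let $\Lambda$ be the ring of a tame bimodule. Let $N_1,\dots,N_t$ be pairwise non--isomorphic simple regular modules, each of finite dimension over $G_i=\End N_i$, and let $r_1,\dots,r_t\ge1$. The associated \emph{squid} is the ring
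\[\Sigma=\begin{pmatrix}\prod_i T_{r_i}(G_i)&\bigoplus_iN_i^{r_i}\\0&\Lambda\end{pmatrix},\]
where the upper triangular matrix ring $T_{r_i}(G_i)$ acts on the column $N_i^{r_i}$.
\end{defn}

For finite dimensional algebras these are the squids of \cite{R2}.

\begin{lem}\label{lem:squid}
Every squid is almost hereditary.
\end{lem}

\begin{proof}
A module in $\md\Sigma$ consists of $X\in\md\Lambda$ and of $G_i$--linear maps
\[U_{i1}\to\dots\to U_{ir_i}\to\Hom_\Lambda(N_i,X).\]
Let $\X$ consist of the modules with $X$ preinjective or zero. Let $\Y$ consist of those where $X$ has no preinjective summand and all these maps are injective. Then $(\X,\Y)$ is a torsion pair and $\Sigma\in\Y$.

For a module in $\Y$, the map $\bigoplus_iU_{ir_i}\otimes N_i\to X$ is injective, and its cokernel $X'$ has no preinjective summand. So the module is an extension of the $\Lambda$--module $X'$ by a projective one. Hence it has projective dimension $\le1$, and $\Ext^1(\Y,\X)=0$. By \cite[Main Theorem]{SKT}, a right noetherian ring with such a split torsion pair is almost hereditary.
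\end{proof}

\section{Finite objects and frames}
\label{sec:frames}

In Sections \ref{sec:frames}--\ref{sec:class}, \emph{$R$ is a noetherian PI ring and $\clH$ is a hereditary heart in $\per R$}. This setting is self--dual, because $(\per R)^{op}\cong\per R^{op}$.

\begin{defn}
Let $A$ be a noetherian PI ring. An object $X\in\per R$ with a ring homomorphism $A\to\End X$ is \emph{$A$--finite} if $\Hom^*(R,X)$ is finitely generated over $A$. We call $X$ \emph{finite} if it is $G$--finite for some PI division ring $G$. For a finite brick we always take $G=\End X$.
\end{defn}

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item $X$ is $A$--finite if and only if all $\Hom^*(Z,X)$ are finitely generated over $A$, if and only if all $\Hom^*(X,Z)$ are.
\item If $\W$ is admissible, then $\pi^L_\W$ and $\pi^R_\W$ preserve $A$--finiteness.
\item The cohomology objects in $\clH$ of a $G$--finite object are $G$--finite. So are the kernel, image and cokernel of a $G$--linear map between $G$--finite objects of $\clH$.
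\item A finite object has an artinian endomorphism ring, and each brick which is a summand of it is finite.
\end{enumerate}
\end{lem}

\begin{proof}
The first equivalence in (1) holds because $R$ generates $\per R$. If $X$ is $A$--finite, then (P5), applied to its cohomology modules, shows that $\Hom^*(X,R)$ is finitely generated over $A$. The converse is dual. Part (2) follows from $\Hom^*(Z,\pi^RX)=\Hom^*(\pi^LZ,X)$ and its dual.

In (3), the first claim holds since the truncation triangles are $G$--linear and split in $\per R$. Let $I$ be the image of $X\to X'$ and $Z\in\clH$. Then $\Hom(Z,I)$ embeds in $\Hom(Z,X')$, and $\Ext^1(Z,I)$ is a quotient of $\Ext^1(Z,X)$. So $I$ is $G$--finite, and hence so are the kernel and cokernel.

For (4), $E=\End X$ has finite dimension over $G$ on both sides by (1). For an idempotent $e\in E$, the module $e\Hom^*(R,X)$ has finite length over $eEe$.
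\end{proof}

For a $G$--finite object $X$ we obtain additive functions
\[\lambda_X(Z)=\sum_i(-1)^i\dim_G\Hom(X,Z[i]),\qquad \rho_X(Z)=\sum_i(-1)^i\dim_G\Hom(Z,X[i]).\]
Let $X$ be a finite brick and let $Y$ be $G$--finite. The \emph{evaluation} $\Hom(X,Y)\otimes X\to Y$ and the \emph{coevaluation} $Y\to\Hom(Y,X)^*\otimes X$ are formed over $\End X$. By Lemma~\ref{lem:dual}, they are $G$--linear maps between $G$--finite objects.

Finite objects have Auslander--Reiten translates:

\begin{lem}\label{lem:tau}
Let $\W$ be admissible. For each $G$, the category of $G$--finite objects of $\W$ and $G$--linear maps has an autoequivalence $\tau=\tau_\W$ with natural isomorphisms
\[\Hom_G(\Hom(X,Z),G)\cong\Ext^1(Z,\tau X)\qquad(Z\in\W).\]
Let $X\in\W$ be a finite brick with $\End X=G'$, and let $Y\in\W$ be $G$--finite. Then $\End\tau X=G'$. The dimensions of $\Hom(X,Y[i])$ and $\Hom(Y,X[i])$ over $G$ and $G'$ do not change when $\tau$ is applied to both objects. If ${}_GV_{G'}$ has finite dimension on both sides, then $\tau(V\otimes X)\cong(\tau X)^{\dim V_{G'}}$.
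\end{lem}

\begin{proof}
First let $\W=\per R$. By Brown representability, $\Hom_G(\Hom(X,-),G)$ is represented by an object $\nu X$ of the unbounded derived category. Its cohomology is the $G$--dual of $\Hom^*(X,R)$, which is finitely generated over $R$ and $G$ by (P5). So $\nu X$ is perfect by Lemma~\ref{lem:per}, and $G$--finite. The dual construction gives an inverse $\nu^{-1}$. In general, put $\tau=\pi^R_\W\nu[-1]$, with inverse $\pi^L_\W\nu^{-1}[1]$.

By the duality formula, $\Hom(\tau X,\tau Y[i])$ is a double dual of the bimodule $\Hom(X,Y[i])$, and likewise with $X$ and $Y$ exchanged. Also $\tau(V\otimes X)\cong V'\otimes\tau X$ for a double dual $V'$ of $V$. Now use Lemma~\ref{lem:dual}.
\end{proof}

Next we look for a replacement of exceptional sequences.

\begin{lem}\label{lem:central}
Let $\Lambda$ be a noetherian PI ring such that $\per\Lambda$ has a hereditary heart.
\begin{enumerate}
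\item Let $c\in\Lambda$ be central and regular, and $\bar\Lambda=\Lambda/c\Lambda$. Then $\bar\Lambda=\prod_d\bar\Lambda_d$, where all indecomposables in $\md\bar\Lambda_d$ have level $d$ in $\per\Lambda$. For $0\ne X\in\md\bar\Lambda_d$ we have $\Ext^1_\Lambda(\bar\Lambda_d,X)\neq0$.
\item If $\Lambda$ is semiprime, then $\Lambda$ is hereditary.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For an idempotent $\varepsilon\in\bar\Lambda$ and $X\in\md\bar\Lambda$ we have
\[\Hom_\Lambda(\varepsilon\bar\Lambda,X)\cong X\varepsilon\cong\Ext^1_\Lambda(\varepsilon\bar\Lambda,X),\]
and the higher $\Ext$ groups vanish. If both modules are indecomposable and $X\varepsilon\ne0$, they have the same level by \eqref{eq:level}. So it suffices to group the indecomposable summands of $\bar\Lambda$ by level.

(2) Let $X\in\md\bar\Lambda_d$ and $X'\in\md\bar\Lambda_{d'}$. We claim that $\Ext^2_\Lambda(X,X')=0$. For $d=d'$ this holds because the heart is hereditary. For $d\ne d'$ we have $\Hom^*(\bar\Lambda_d,X')=0$, and we resolve $X$ by free $\bar\Lambda_d$--modules.

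Now let $J$ be an essential right ideal, and choose $c\in J$ by (P3). Let $Y$ be a second syzygy of $\Lambda/J$. As $c$ annihilates $\Ext^2(\Lambda/J,Y)$, this group embeds in $\Ext^2(\Lambda/J,Y/Yc)=0$. So $J$ is projective. Every right ideal is a summand of an essential one, and the left--hand statement is dual.
\end{proof}

\begin{defn}
A \emph{block} is an indecomposable object $B\in\per R$ such that $\Hom^*(B,B)=\End B$ is noetherian and $B$ is $\End B$--finite. A \emph{frame} of a thick subcategory $\D$ is a sequence of blocks $B_1,\dots,B_n$ which generates $\D$ and satisfies $\Hom^*(B_j,B_i)=0$ for $j>i$. A subcategory generated by consecutive terms of a frame of $\D$ is \emph{parabolic} in $\D$.
\end{defn}

Let $B$ be a block. By Lemmas \ref{lem:HR}(2) and \ref{lem:central}(2) and by (P4), $\End B$ is a hereditary prime ring. Thus either $B$ is a finite exceptional object, or $\End B$ is a non--artinian hereditary order. In the second case we call $B$ an \emph{order block}. By Lemma~\ref{lem:finite}(1), the derived $\Hom$ functors from and to $B$ take perfect values, so $\thk B$ is admissible. Hence every subcategory with a frame is admissible.

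Let $\W$ be parabolic in $\D$, and form perpendicular categories in $\D$. The mutation equivalence $\W^\perp\cong\D/\W\cong{}^\perp\W$ preserves blocks by Lemma~\ref{lem:finite}(2). So $\W$ can be moved to either end of a frame, and both perpendicular categories are parabolic. The terms generating $\W$ may be replaced by any other frame of $\W$. Finally, the connected components of $\D$ are generated by subsets of a frame, so they are parabolic.

\begin{prop}\label{prop:frame}
The category $\per R$ has a frame.
\end{prop}

\begin{proof}
We use silting reduction, compare \cite{AI}. Let $T\ne0$ be $\End T$--finite, with $\End T$ noetherian and $\Hom(T,T[i])=0$ for $i>0$. An indecomposable summand $B$ of $T$ lies in one shift of $\clH$, so it is a block. Form the triangle
\[\pi^R_{\thk B}T\to T\to T'\to\pi^R_{\thk B}T[1].\]
Then $T'$ generates $\thk T\cap B^\perp$. The first term is an iterated extension of objects of $\add B[i]$ with $i\ge0$. Hence $\Hom(T',T'[i])=\Hom(T,T'[i])=0$ for $i>0$, and $\End T\to\End T'$ is onto. So $T'$ is zero or has the same properties as $T$. Moreover, the idempotent belonging to $B$ maps to zero in $\End T'$. Starting with $T=R$, the process stops since $R$ is noetherian.
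\end{proof}

\section{Stable subcategories}
\label{sec:stable}

From now on, $\D$ denotes a thick subcategory of $\per R$ which has a frame. When $\D$ is fixed, we write $\clH$ for $\D\cap\clH$ and $\tau$ for $\tau_\D$.

\begin{defn}
We call $\D$ \emph{stable} if $\D\neq0$ and $\clH$ has no non--zero finite projective object. We say that $\D$ is \emph{of module type} if it is generated by finitely many finite projective objects of $\clH$.
\end{defn}

For finite $X\in\clH$, the duality formula gives $\tau X=X'\oplus I[-1]$ with $X',I\in\clH$ and $I$ injective. It also shows that $\tau[1]$ takes the finite projectives bijectively to the finite injectives. In particular, stability is self--dual.

Non--zero maps between indecomposable projectives of $\clH$ are monic. So by Lemma~\ref{lem:finite}(4), a finite projective is a sum of finite exceptional projectives, and there are no cycles of non--zero non--isomorphisms between these. If $\D$ is of module type, then $\clH\cong\md\Lambda$ for a hereditary artinian PI ring $\Lambda$. Its simple objects are finite by Lemma~\ref{lem:finite}(3), and form a frame in a suitable order.

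\begin{lem}\label{lem:order}
Let $B$ be an order block. Then $\thk B$ is stable. For each $0\ne Z\in\thk B$ there is a finite $X\in\thk B\cap\clH$ with $\Hom^*(X,Z)\ne0$.
\end{lem}

\begin{proof}
Identify $\thk B$ with $D^b(\md\Lambda)$, where $\Lambda=\End B$. By (P1) and (P3), each simple $\Lambda$--module is finite and is annihilated by a non--zero central element. By (P2), finite objects are sums of shifts of modules of finite length. So Lemma~\ref{lem:central}(1) shows that no non--zero finite object is injective in the heart.

If $0\ne Z\in\md\Lambda$, let $c\ne0$ be a central element annihilating a simple quotient of $Z$. Then $\Ext^1(\Lambda/c\Lambda,Z)=Z/Zc\ne0$. We take for $X$ a shift of a suitable composition factor of $\Lambda/c\Lambda$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\W\subseteq\D$ be stable and let $I\in\clH$ be finite. If $I$ is projective, or is a subobject of an object of ${}^\perp\W\cap\clH$, then $I\in{}^\perp\W$. If $I$ is a quotient of an object of $\W^\perp\cap\clH$, then $I\in\W^\perp$.
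\end{lem}

\begin{proof}
In the first two cases $\Ext^1(I,\W\cap\clH)=0$. So $\pi^L_\W I$ is a finite projective object of $\W\cap\clH$, and hence zero. The last statement is dual.
\end{proof}

\begin{prop}\label{prop:dichotomy}
If $\D$ is connected, then it is stable or of module type. If it contains a stable subcategory, then it is stable.
\end{prop}

\begin{proof}
Let $P_i$ run through the finite indecomposable projectives. Each finite submatrix $(\lambda_{P_i}(P_j))$ is unitriangular in a suitable order, so the $\lambda_{P_i}$ are linearly independent. By Lemmas \ref{lem:order} and \ref{lem:closed}, they vanish on $\thk B$ for each order block $B$ of a frame. So they are determined by their values on the remaining terms, and there are only finitely many $P_i$. Put $P=\bigoplus P_i$ and $I_i=\tau P_i[1]$.

Consider the map $\bigoplus_j\Hom(P_j,I_i)\otimes P_j\to I_i$. Its cokernel is a finite injective which receives no map from $P$. It is zero because $\Hom(P_j,I_j)\ne0$ for all $j$. The kernel is a finite projective. Thus $I_i\in\thk P$, and with the dual argument $\thk P=\thk{\bigoplus I_i}$. By duality, $P^\perp={}^\perp P$. So the admissible subcategory $\thk P$ is a direct factor of $\D$, and it is $0$ or $\D$. The last claim follows from Lemma~\ref{lem:closed}.
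\end{proof}

Let $\D$ be stable. Then $\tau$ is an autoequivalence of the abelian category of $G$--finite objects of $\clH$, so it preserves monomorphisms and epimorphisms. For a finite brick $X\in\clH$ and $Y\in\clH$, we write $X\prec Y$ if the evaluation $\Hom(X,Y)\otimes X\to Y$ is monic. Then every non--zero map $X\to Y$ is monic, and $X\prec Y'$ for all $Y'\subseteq Y$. If $Y$ is finite, the dimension statements of Lemma~\ref{lem:tau} give
\begin{equation}\label{eq:prec}
X\prec Y\iff\tau X\prec\tau Y.
\end{equation}
Dually, $\tau^{\pm1}$ preserves surjectivity of coevaluations.

\begin{defn}
A finite brick $S\in\clH$ is \emph{finitely simple} if each finite subobject of each $S^h$ lies in $\add S$.
\end{defn}

Equivalently, the coevaluation $Y\to\Hom(Y,S)^*\otimes S$ is epic for every finite $Y\in\clH$. So for stable $\D$, the objects $\tau^{\pm1}S$ are again finitely simple. A non--zero coevaluation between finitely simple objects is epic and has zero kernel. Together with duality this gives, for finitely simple $S$ and $S'$,
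\begin{equation}\label{eq:simple}
\Hom(S,S')\ne0\iff S'\cong S,\qquad\Ext^1(S,S')\ne0\iff S'\cong\tau S.
\end{equation}
The non--zero spaces have dimension $1$ on both sides.

\begin{thm}\label{thm:arms}
Let $\D$ be connected and let $\W\subsetneq\D$ be a stable parabolic subcategory, generated by finite objects or by one order block. Then there are pairwise non--isomorphic finitely simple objects $M_1,\dots,M_t$ of $\W\cap\clH$, with $t\ge1$, and generators $Y_{ij}$ $(1\le i\le t,\ 1\le j\le r_i)$ of ${}^\perp\W$ such that:
\begin{enumerate}
\item $\pi^R_\W Y_{ij}\cong M_i$;
\item $\pi^R_\W$ induces an isomorphism $\Hom^*(Y_{ij},Y_{ij'})\cong\End M_i$ for $j\ge j'$;
\item $\Hom^*(Y_{ij},Y_{i'j'})=0$ in all other cases.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dichotomy}, $\D$ is stable. Put $\V={}^\perp\W$. We first show that $\V$ is of module type.

Otherwise it has a stable component $\V'$. Let $X\in\W\cap\clH$ be finite. Then $\pi^L_{\V'}X=X_0\oplus X_1[1]$ with $X_0,X_1\in\V'\cap\clH$ and $X_1$ projective there, so $X_1=0$. By Lemma~\ref{lem:closed}, the image of the unit $X\to X_0$ lies in $(\V')^\perp$ and in $\V$. So it lies in the other components of $\V$, and the unit is zero. Thus $\Hom^*(X,\V')=0$. Using Lemma~\ref{lem:order} in the case of an order block, we get $\pi^R_\W\V'=0$. Then $\V'$ is a direct factor of $\D$, a contradiction.

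The simple objects of $\V\cap\clH$ are finitely simple in $\clH$ by Lemma~\ref{lem:closed}. Their $\Ext$--quiver has no cycles. By \eqref{eq:simple}, it is a disjoint union of chains $S,\tau S,\dots,\tau^{r-1}S$ with $\tau^rS\notin\V$, and each chain gives the module category of a triangular matrix ring over a division ring. Fix a chain. Its indecomposable injectives are uniserial objects $Y_r\twoheadrightarrow\dots\twoheadrightarrow Y_1=S$, where $Y_j$ has socle $\tau^{j-1}S$. These objects, for all the chains, generate $\V$ and satisfy (3).

By duality, $\tau^iS\in\W^\perp$ for $1\le i\le r$. So $\pi^R_\W$ inverts the epimorphisms $Y_j\to Y_{j'}$. Lift a non--zero element of $\Ext^1(\tau^{r-1}S,\tau^rS)$ to an extension
\[0\to\tau^rS\to M\to Y_r\to0.\]
For a simple object $S'$ of $\V\cap\clH$, both $\Hom^*(S',Y_r)$ and $\Hom^*(S',\tau^rS)$ vanish unless $S'=\tau^{r-1}S$. In that case the connecting map between them is bijective. So $M\in\V^\perp=\W$. The kernel $K$ of $M\to S$ has factors $\tau S,\dots,\tau^rS$, so $K\in\W^\perp$ and $M=\pi^R_\W S$. By \eqref{eq:simple}, $\End M=\Hom(M,S)=\End S$, and $M$ has no non--zero map to the first term of another chain. This proves (1) and (2), and shows that different chains give non--isomorphic objects $M$.

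Finally, let $X\in\W\cap\clH$ be finite. The coevaluation $X\to M^h$, followed by $M^h\to S^h$, is the coevaluation for $S$, which is epic. So the cokernel of $X\to M^h$ is a finite quotient of $K^h$. It lies in $\W\cap\W^\perp=0$ by Lemma~\ref{lem:closed}. Thus $M$ is finitely simple in $\W\cap\clH$.
\end{proof}

\section{Minimal stable categories}
\label{sec:minimal}

In this section, \emph{$\D$ is stable, has a frame of $n$ finite exceptional objects, and all its proper parabolic subcategories are of module type}. Then $n\ge2$, and the terms of any such frame form a basis of $K_0(\D)$. There are no order blocks in $\D$, since all objects of $\D$ have cohomology modules of finite length by (P2). We shift the terms of all frames into $\clH$.

\begin{lem}\label{lem:bongartz}
Let $E$ be a term of a frame, and $P$ the sum of the indecomposable projectives of $E^\perp\cap\clH$.
\begin{enumerate}
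\item If $X\in\clH$ and $\Ext^1(E,X)=0$, then $\Ext^1(P,X)=0$. Hence $T_E=P\oplus E$ is tilting in $\D$, with an artinian endomorphism ring.
\item $E$ is not finitely simple.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\Hom(X,\tau E)=0$. So the middle term of the universal extension $0\to(\tau E)^e\to X'\to X\to0$ lies in ${}^\perp\tau E=E^\perp$. Thus $\Ext^1(P,X')=0$, and $\Ext^1(P,X)=0$. The summands of $T_E$ form a frame, which gives the rest.

(2) Suppose it is. Let $P'$ be an indecomposable summand of $P$. The coevaluation $\tau P'\to(\tau E)^h$ is epic, and its kernel $X$ satisfies $\Hom(X,\tau E)=0$. So $\Ext^1(P',X)=0$ by (1). Also $\Ext^1(P',\tau E)=0$ because $P'\in E^\perp$. Hence $\Ext^1(P',\tau P')=0$, contrary to Lemma~\ref{lem:tau}.
\end{proof}

\emph{For the rest of the section we assume $n\ge3$.} We fix a tilting object $T=E_1\oplus\dots\oplus E_n$ of the form given by Lemma~\ref{lem:bongartz}.

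\begin{constr}
For a frame $\bF=(F_1,\dots,F_n)$, let $\filt\bF$ be its extension closure in $\clH$. As $\Ext^1(F_j,F_i)=0$ for $j\ge i$, each $X\in\filt\bF$ has a filtration with factors $F_1^{m_1},\dots,F_n^{m_n}$, from top to bottom. The $m_i=m_i(X)$ are the coordinates of $[X]$ in $K_0(\D)$. In particular $F_n\prec X$ and $m_n(X)=\lambda_{F_n}(X)$. We put $|X|_\bF=\sum_im_i(X)$.

We only consider frames with $T\in\filt\bF$. Then all $m_i(T)\ge1$. A \emph{refinement} of $\bF$ is a frame obtained by finitely many steps of the following two kinds:
\begin{enumerate}
\item exchange two neighbours $F_i,F_{i+1}$ with $\Hom^*(F_i,F_{i+1})=0$;
\item replace a proper segment of consecutive terms, generating $\W$ say, by the simple objects of $\W\cap\clH$.
\end{enumerate}
Refinement can only enlarge $\filt\bF$.
\end{constr}

\begin{lem}\label{lem:mult}
For each $N$, the frame $\bF$ has a refinement with $m_1(T)>N$ and $m_n(T)>N$.
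\end{lem}

\begin{proof}
We first show that $|T|_\bF$ can always be increased. There is a non--zero map between two different terms of $\bF$. Otherwise $\filt\bF$ would be closed under kernels and cokernels \cite{R1}, hence equal to $\clH$, and $F_n$ would be projective. If the two terms lie in a proper segment, step (2) increases $|T|_\bF$, because they are not both simple. The remaining case is that only $\Hom(F_1,F_n)$ is non--zero. By Lemma~\ref{lem:HR}, there is a monomorphism or an epimorphism $F_1\to F_n$. In the first case $\Ext^1(F_1,F_2)=0$, and in the second $\Ext^1(F_{n-1},F_n)=0$. After step (1), the two terms lie in a proper segment.

By symmetry, it now suffices to bound $|T|_\bF$ on the frames with $m_n(T)\le N$. For these, $0\le\lambda_{F_n}(E_i)\le N$, so only finitely many functions $\lambda_{F_n}$ occur. Suppose that two last terms $F,F'$ have $\lambda_F=\lambda_{F'}$. Then $\lambda_F(F')=1=\lambda_{F'}(F)$, so there are non--zero maps in both directions. They are monic, since $F,F'\subseteq T$ and $F,F'\prec T$. Thus $F\cong F'$, and only finitely many $F_n$ occur. For each of them, $|T|_\bF$ is at most $m_n(T)$ plus the length of $T/F_n^{m_n(T)}$ in $F_n^\perp\cap\clH$.
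\end{proof}

\begin{defn}
Let $\clZ$ be a finite set of finite objects of $\clH$. A term $F$ of a frame is \emph{far below} $\clZ$ if $\Ext^1(F,Z)=0$ and $F\prec Z$ for all $Z\in\clZ$. The dual notion is \emph{far above}.
\end{defn}

\begin{lem}\label{lem:far}
For each $\clZ$ there are objects far below $\clZ$ and objects far above $\clZ$.
\end{lem}

\begin{proof}
Let $N$ bound the dimensions of $\Ext^1(Z,T)$ and $\Ext^1(T,Z)$ for $Z\in\clZ$, taken over the division ring acting on $Z$. Choose $\bF$ with $m_1(T)>N$, and put $Q=F_1$. As $\Ext^1(Z,T)$ maps onto $\Ext^1(Z,Q)^{m_1(T)}$, we get $\Ext^1(Z,Q)=0$. After refining $F_2,\dots,F_n$, we may assume ${}^\perp Q\cap\clH\subseteq\filt\bF$.

Let $Z'$ and $I$ be the kernel and image of the coevaluation $Z\to Q^h$. Then $\Hom(I,Q)\cong\Hom(Z,Q)$, and $\Ext^1(I,Q)=0=\Ext^1(Z',Q)$. So $Z'\in{}^\perp Q$. Since $\Ext^1(Q^h,Z')\to\Ext^1(I,Z')$ is onto, $Z$ embeds in an extension of $Q^h$ by $Z'$. This extension lies in $\filt\bF$.

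Refine again so that $m_n(T)>N$, and put $F=F_n$. Then $F\prec Z$, because $Z$ embeds in an object of $\filt\bF$. Also $\Ext^1(T,Z)$ maps onto $\Ext^1(F,Z)^{m_n(T)}$, so $\Ext^1(F,Z)=0$. The other statement is dual.
\end{proof}

\begin{lem}\label{lem:faithful}
\begin{enumerate}
\item $\clH$ has no finitely simple object.
\item For each finite $0\ne Z\in\clH$ and each $\clZ$, there is $F$ far below $\clZ$ with $\lambda_F(Z)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S$ be finitely simple and $F$ far below $\{S\}$. If $\Hom(F,S)\ne0$, then $F\subseteq S$, so $S\cong F$. Otherwise $S\in F^\perp$, and $S$ equals a simple subobject of itself in $F^\perp\cap\clH$. In both cases $S$ is a term of a frame, contrary to Lemma~\ref{lem:bongartz}.

(2) Call a finite object $Z\in\clH$ \emph{null} if there is $\clZ$ such that $\lambda_F(Z)=0$ for all $F$ far below $\clZ$. If $F$ is far below $\{Z\}$, then $\lambda_F(Z)=\dim\Hom(F,Z)$. So we have to show that null objects are zero. The same formula shows that finite subobjects of powers of null objects are null.

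The classes of null objects generate a finitely generated subgroup of $K_0(\D)$. Hence a single set $\clZ$ works for all of them. Suppose that $Z\ne0$ is null, and take $F$ far below $\clZ\cup\{Z\}$. Then $Z\in F^\perp$. Let $S$ be a simple subobject of $Z$ in $F^\perp\cap\clH$. A finite subobject $U\subseteq S^h$ in $\clH$ is null, so $\lambda_F(U)=0$. Also $\Hom(F,U)=0$. Thus $U\in F^\perp$, and $U\in\add S$. This contradicts (1).
\end{proof}

\begin{prop}\label{prop:alternative}
There is a term $X$ of a frame with one of the following properties:
\begin{enumerate}
\item[(a)] $\Hom(X,\tau^kX)=0$ for all $k\ge1$;
\item[(b)] $X$ is $\tau$--periodic, all non--zero maps between the $\tau^iX$ are invertible, and $\Ext^1(T,\tau^iX)=0$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (a) never holds. Put $L=n+1$ and
\[\clZ_0=\{\tau^kE_i\mid 1\le i\le n,\ |k|\le L\}.\]
Let $F$ be far below $\clZ_0$. Since $T$ generates $\D$, we have $\Hom(F,E_i)\neq0$ for some $i$. By \eqref{eq:prec}, $\tau^kF$ embeds in $\tau^kE_i$. So $F\prec\tau^kF$ for $|k|\le L$, and $\tau^aF\prec\tau^bF$ whenever $|a-b|\le L$.

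We claim that $F$ embeds in $\tau^kF$ for some $1\le k\le L$. If not, then $\Hom(F,\tau^kF)=0$ for these $k$. Suppose that also $\Hom(\tau^kF,F)=0$ for all these $k$. By duality, the matrix $(\lambda_{\tau^iF}(\tau^jF))_{0\le i,j\le n}$ is then unitriangular, although $K_0(\D)$ has rank $n$. So $\Hom(\tau^kF,F)\ne0$ for some $1\le k\le L$, and $\tau^{i+k}F$ embeds in $\tau^iF$ for all $i$. Then $F$ satisfies (a). This proves the claim.

Dually, let $Q$ be far above $\clZ_0$. The coevaluations from $\tau^aQ$ to powers of $\tau^bQ$ are epic for $|a-b|\le L$, and $\Hom(Q,\tau^lQ)\ne0$ for some $1\le l\le L$. So there are exact sequences
\[0\to K_i\to\tau^{il}Q\to(\tau^{(i+1)l}Q)^h\to0\]
with $h\ge1$ and $K_i$ finite.

Suppose $K_0\ne0$. By Lemma~\ref{lem:faithful}, choose $F$ with $\lambda_F(K_0)>0$ which is far below $\clZ_0$, the $K_i$ with $0\le i<L$, and the $\tau^jQ$ with $0\le j\le L^2$. Let $1\le k\le L$ be such that $F\subseteq\tau^kF$. The exact sequences give
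\[\lambda_F(Q)>\lambda_F(\tau^lQ)\ge\dots\ge\lambda_F(\tau^{kl}Q).\]
On the other hand, let $0\le j\le L^2-k$ and $d=\lambda_F(\tau^jQ)$. As $F\prec\tau^jQ$, \eqref{eq:prec} gives $F^d\subseteq(\tau^kF)^d\subseteq\tau^{j+k}Q$. So $\lambda_F(\tau^{j+k}Q)\ge d$. Applying this $l$ times yields $\lambda_F(\tau^{kl}Q)\ge\lambda_F(Q)$, a contradiction.

Hence $K_0=0$ and $Q\cong\tau^lQ$. A non--zero map between two objects of this orbit is epic, and can be continued by epimorphisms to an endomorphism. So it is invertible. Finally, $\Ext^1(E_j,\tau^iQ)=0$ for $0\le i<l$, because $\Ext^1(\tau^{-i}E_j,Q)=0$. Thus $Q$ satisfies (b).
\end{proof}

In both cases we can improve the heart by tilting with respect to a torsion pair.

\begin{thm}\label{thm:minimal}
The category $\D$ has a hereditary heart $\clH'$ in which some non--zero finite object is projective or simple.
\end{thm}

\begin{proof}
Take $X$ from Proposition~\ref{prop:alternative}, and put $\clS=\{\tau^{-k}X\mid k\ge0\}$. In case (a) we have $\Ext^1(X,\clS)=0$ by duality, and we replace $T$ by $T_X$. So in both cases $\Ext^1(T,\clS)=0$.

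Let $\D^{\le0}$ be the aisle belonging to $\clH$. Let $\D_T^{\le0}$ be the standard aisle of $\D\cong D^b(\md\End T)$. Its heart $\A$ is a length category containing $\clS$, and $\D^{\le-1}\subseteq\D_T^{\le0}\subseteq\D^{\le0}$. Let $\U$ be the extension closure of $\clS\cup\D^{\le-1}$. Then $\D_T^{\le-1}\subseteq\U\subseteq\D_T^{\le0}$. It follows that $\U\cap\A$ is closed under extensions and quotients in $\A$, so it is a torsion class. Moreover, $\U$ is the aisle of the corresponding tilted t--structure \cite[I.2.1]{HRS}. Let $\clH'$ be its heart. As $\U[1]\subseteq\D^{\le-1}$, we have $\clS\subseteq\clH'$.

Let $V$ satisfy $\Hom(\U,V)=0$. Then $V\in\D^{\ge0}$, so $\Ext^1(V,\D^{\le-1})=0$. For $S\in\clS$, the space $\Ext^1(V,S)$ is dual to $\Hom(\tau^{-1}S,V)=0$. So $\Ext^1(V,\U)=0$. Taking $V\in\clH'[-1]$, we see that $\clH'$ is hereditary.

In case (a), $\Ext^1(X,\U)=0$, so $X$ is projective in $\clH'$. In case (b), let $0\ne U\subseteq X$ in $\clH'$. Then $U$ has a non--zero summand $U_0$ in $\clH$. Since $\Hom(\U,U_0)\ne0=\Hom(\D^{\le-1},U_0)$, there is a non--zero map $S\to U$ with $S\in\clS$. The composite $S\to U\to X$ is non--zero, hence invertible. So $X$ is simple in $\clH'$.
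\end{proof}

\section{The classification}
\label{sec:class}

It remains to identify the rings given by Theorem~\ref{thm:arms} in two cases.

\begin{lem}\label{lem:rank2}
Let $\W$ be stable, with a frame of two finite exceptional objects. Then $\W\cong D^b(\md\Lambda)$ for a ring $\Lambda=\left(\begin{smallmatrix}G'&V\\0&G\end{smallmatrix}\right)$. If $M\in\W\cap\clH$ is finitely simple, then $V$ is tame and $M$ is a shift of a simple regular module.
\end{lem}

\begin{proof}
Let $X_0,X_1\in\clH$ be a frame. As $\W$ is stable, $\Hom^*(X_0,X_1)\neq0$. If $\Hom(X_0,X_1)\ne0$, then $\Ext^1(X_0,X_1)=0$ by Lemma~\ref{lem:HR}. So after shifting $X_1$, the object $X_0\oplus X_1$ is tilting. This gives $\Lambda$, with $V=\Hom(X_0,X_1)$ of dimensions $a$ and $b$.

Write $\tau=\tau_\W$, and define $X_k$ for $k\in\Z$ by $X_{k+2}=\tau^{-1}X_k$. These are the iterated mutations of the frame. Indeed, by duality the coevaluations give triangles $X_{k-1}\to X_k^{a_k}\to X_{k+1}\to X_{k-1}[1]$, and $a_k$ alternates between $a$ and $b$ by Lemma~\ref{lem:dual}. Hence
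\begin{equation}\label{eq:rec}
[X_{k-2}]+[X_{k+2}]=(ab-2)[X_k].
\end{equation}

Let $N$ be the module which is a shift of $M$. By Lemma~\ref{lem:bongartz}(2), $N$ is not a shift of any $X_k$. So all $\tau^jN$ are modules, and $N$ is regular. If $M,\dots,\tau^3M$ were pairwise non--isomorphic, then $(\lambda_{\tau^iM}(\tau^jM))_{0\le i,j\le2}$ would be unitriangular by \eqref{eq:simple}. As $K_0(\W)$ has rank $2$, the module $N$ is $\tau$--periodic. For $k=0,1$ we have $\rho_N(X_{k+2j})=\dim\Hom(X_k,\tau^jN)$. So the sequence $\rho_N(X_k)$ is periodic, non--negative and not zero. Summing \eqref{eq:rec} over a period gives $ab=4$.

Let $U$ be any finite regular module. Then $\lambda_U(X_k)\le0$ for all $k\in\Z$, so \eqref{eq:rec} forces $\lambda_U(X_2)=\lambda_U(X_0)$. The classes of regular modules are rational multiples of $[X_2]-[X_0]$. Hence $\lambda_U$ vanishes on all regular modules. Now let $U$ be the regular socle of $N$, which is $\End N$--finite. From $\lambda_U(U)=0$ we get $\Ext^1(U,U)\ne0$, and so $\Ext^1(N,U)\ne0$. From $\lambda_N(U)=0$ we then get $\Hom(N,U)\neq0$. Since $N$ is a brick, $N=U$ is simple regular.
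\end{proof}

\begin{prop}\label{prop:orders}
If $R$ is connected and a frame of $\per R$ contains an order block $B$, then $R$ is derived equivalent to a hereditary order over a Dedekind domain.
\end{prop}

\begin{proof}
Put $\Lambda=\End B$ and $\W=\thk B$. We may assume $\W\neq\per R$, so Theorem~\ref{thm:arms} applies. Each $M_i$ is a shift of an indecomposable $\Lambda$--module $N_i$ of finite length. By Lemma~\ref{lem:central}(1), all subquotients of $N_i$ lie in the same shift of $\clH$. As $M_i$ is finitely simple, $N_i$ is simple. Let $\mathfrak m_i\ne0$ be its annihilator.

Shift the $Y_{ij}$ so that $\Hom^*(B,Y_{ij})=N_i$ lies in degree $0$. Put $C_{ij}=N_i^*\otimes Y_{ij}$, and complete the coevaluations to triangles
\[B_{ij}\to B\to C_{ij}\to B_{ij}[1].\]
We also put $B_0=B$ and $C_0=0$, and let $\alpha,\beta$ run through all these indices. The $B_\alpha$ generate $\per R$, and $\Hom^*(B_\alpha,B)=\Lambda$.

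For $\beta=(i,j)$, the map $\Lambda\to\Hom^*(B,C_\beta)=N_i^*\otimes N_i$ is onto with kernel $\mathfrak m_i$, by the density theorem. By Theorem~\ref{thm:arms}, $\Hom^*(C_\alpha,C_\beta)$ is zero or maps isomorphically to $\Hom^*(B,C_\beta)$. So $\Hom^*(B_\alpha,C_\beta)$ is $\Lambda/\mathfrak m_i$ or $0$. Hence $\Hom^*(B_\alpha,B_\beta)$ is $\mathfrak m_i$ or $\Lambda$, in degree $0$.

Thus $\bigoplus B_\alpha$ is tilting, and $\pi^L_\W$ embeds its endomorphism ring $\Gamma$ in a matrix ring $M_s(\Lambda)$. The image contains $\Lambda\cdot1$ and $M_s(\bigcap\mathfrak m_i)$. So $\Gamma$ is a non--artinian prime noetherian PI ring. It is hereditary by Lemma~\ref{lem:central}(2), and (P4) applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication (iii) $\implies$ (ii) follows from Lemma~\ref{lem:squid}. By \cite{SKT}, an almost hereditary noetherian ring is the endomorphism ring of a tilting object in a hereditary abelian category, and is derived equivalent to that category. This gives (ii) $\implies$ (i).

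Assume (i). Then $\D=\per R$ is connected and has a hereditary heart. It has a frame by Proposition~\ref{prop:frame}. By Proposition~\ref{prop:orders}, we may assume that its terms are finite exceptional objects. If $\D$ is of module type for some hereditary heart, then $R$ is derived equivalent to a hereditary artinian PI ring. So by Proposition~\ref{prop:dichotomy}, we may assume that $\D$ is stable for every hereditary heart.

Fix a heart, and let $\W$ be a stable parabolic subcategory with $K_0(\W)$ of least rank. By Proposition~\ref{prop:dichotomy}, its proper parabolic subcategories are of module type, so Section~\ref{sec:minimal} applies to $\W$. Suppose $\W=\D$. If the rank is $2$, we are done by Lemma~\ref{lem:rank2}. If it is at least $3$, Theorem~\ref{thm:minimal} gives a hereditary heart with a finite simple object. We choose $\W$ again for this heart. Then $\W\ne\D$ by Lemma~\ref{lem:faithful}(1).

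So we may assume $\W\ne\D$, and apply Theorem~\ref{thm:arms}. Since $\W\cap\clH$ has the finitely simple object $M_1$, the rank of $\W$ is $2$ by Lemma~\ref{lem:faithful}(1). By Lemma~\ref{lem:rank2}, $\Lambda=\End(X_0\oplus X_1)$ is the ring of a tame bimodule, and suitable shifts $N_i=M_i[d_i]$ are pairwise non--isomorphic simple regular modules. They have finite dimension over their endomorphism rings, since the $M_i$ are finite. By Theorem~\ref{thm:arms},
\[X_0\oplus X_1\oplus\bigoplus_{i,j}Y_{ij}[d_i]\]
is tilting in $\per R$, and its endomorphism ring is the squid given by $\Lambda$, the $N_i$ and the $r_i$. This proves (iii).

The last statement is proved in Examples \ref{expl:onesided} and \ref{expl:domain} below.
\end{proof}

\begin{cor}
Let $R$ be a connected almost hereditary noetherian PI ring which is not artinian. Then the centre of $R$ is a Dedekind domain, $R$ is a finitely generated module over it, and $R$ is derived equivalent to a hereditary order.
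\end{cor}

\begin{proof}
By (P2), finite objects have cohomology modules of finite length. So they do not generate $\per R$, and Proposition~\ref{prop:orders} applies. Derived equivalences preserve centres \cite{Ric}, and endomorphism rings of perfect complexes over an order are module--finite over its centre.
\end{proof}

\section{Examples}
\label{sec:expl}

We end by showing that the hypotheses of the Main Theorem are needed. In both examples we use that a derived equivalence with a right hereditary ring provides a hereditary heart whose projective objects generate the category.

\begin{expl}\label{expl:onesided}
Let $k$ be a field and $K=k(t)$. The ring
\[R=\begin{pmatrix}k&k+kt&K\\0&k&K\\0&0&K\end{pmatrix}\]
is right artinian and PI. Let $\clH$ be the category of triples $(F,V,\varphi)$, where $F$ is a coherent sheaf on $\mathbb P^1_k$ with generic stalk $F_\eta$, the space $V$ lies in $\md K$, and $\varphi\colon F_\eta\to V$ is $K$--linear. Put
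\[P=(0,K,0),\qquad L_j=(\clO(j),K,1),\qquad Z_j=(\clO(j),0,0).\]
The object $P$ is projective, and the exact functor $(F,V,\varphi)\mapsto F$ has the exact adjoints $F\mapsto(F,F_\eta,1)$ and $F\mapsto(F,0,0)$. It follows that $\clH$ is hereditary, and that $P\oplus L_0\oplus L_1$ is a tilting object with endomorphism ring $R$. So $R$ is almost hereditary by \cite{SKT}.

Any tilting complex has an indecomposable summand which is, up to shift, an object $X=(F,V,\varphi)$ with $F\ne0$. Here $\varphi$ is onto, as otherwise $P$ splits off. Also $F$ is not torsion, as otherwise $X=(F,0,0)$ has self--extensions.

The sequence $0\to P\to L_j\to Z_j\to0$ shows that $\Ext^1(Z_j,L_m)\ne0$ for all $j,m$. Moreover $\Ext^1(L_{j+2},Z_j)\ne0$. By \eqref{eq:level}, all $Z_j$ have the same level for any hereditary heart. But $\Hom^*(X,Z_j)=\Hom^*(F,\clO(j))$ is non--zero in degree $0$ for $j\gg0$, and in degree $1$ for $j\ll0$. So no shift of $X$ is projective in a hereditary heart, and $R$ is not derived equivalent to a right hereditary ring.

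Suppose that the endomorphism ring of the tilting complex is artinian. Then the $K$--spaces $\Hom(P,X)=V$ and $\Ext^1(X,P)=(\ker\varphi)^*$ are finitely generated over $\End X\subseteq\End F$. So they are finite dimensional over $k$, and hence zero. Then $F$ is torsion, a contradiction.
\end{expl}

\begin{expl}\label{expl:domain}
Let $\Lambda=K[x;\partial]$ be the ring of differential operators over a universal differential field $K$ of characteristic zero, with field of constants $C$. By Cozzens \cite{Co}, $\Lambda$ is a simple principal ideal domain with a unique simple module $S$, which is injective, and $\End S=C$. Put $J=x^2\Lambda$, so that $\Lambda/J\cong S^2$, and consider the domain
\[R=C+x^2\Lambda.\]
The idealizer $I$ of $J$ is noetherian \cite{Ro}, and $I/J\cong M_2(C)$. If $\mathfrak a$ is a right ideal of $R$, then $\mathfrak aJ\subseteq\mathfrak a\subseteq\mathfrak aI$. Here $\mathfrak aJ$ is finitely generated over $R$, and $\mathfrak aI/\mathfrak aJ$ is finite dimensional over $C$. The same holds on the left, so $R$ is noetherian.

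The objects $Q\oplus S^m[-1]$ with $Q$ projective form a hereditary heart $\clH_0$ in $D^b(\md\Lambda)$. The object $N=(\Lambda/J)[-1]$ is projective in it. Hence the category $\clH$ of triples $(V,X_0,V\otimes_CN\to X_0)$, with $V\in\md C$ and $X_0\in\clH_0$, is hereditary.

Put $B=(0,\Lambda,0)$ and $Y=(C,N,1)$. Then $Y$ is projective, $\Hom^*(Y,B)=0$, and $\Hom^*(B,Y)=\Ext^1(B,Y)=\Lambda/J$. Let $0\to Y\to T\to B\to0$ be the extension given by $1+J$. Applying $\Hom(T,-)$ gives
\[0\to\End T\to\Lambda\to\Lambda/(C+J)\to\Ext^1(T,T)\to0.\]
So $\End T=R$ and $\Ext^1(T,T)=0$. The composites $B\to T\to B$ span $\Lambda J=\Lambda$, so $B\in\add T$ and $T$ generates $D^b(\clH)$. Thus $T$ is a tilting object, and $R$ is almost hereditary by \cite{SKT}. It is not derived equivalent to an artinian ring, since the indecomposable object $B$ has the non--local endomorphism ring $\Lambda$.

Let $Z=(C,S[-1],p)$, where $p\colon N\to S[-1]$ is a split epimorphism. The sequence $0\to(0,S[-1],0)\to Y\to Z\to0$ gives $\Ext^1(Z,B)=\Ext^1_\Lambda(S,\Lambda)\ne0$. Any tilting complex has an indecomposable summand which is, up to shift, an object $X=(V,X_0,\varphi)$ with $X_0$ of positive rank over $\Lambda$. The cokernel of $\varphi$ has positive rank, so $\Hom(X,B)\ne0$. Also $\Ext^1(X,Z)$ maps onto $\Ext^1(X_0,S[-1])\ne0$. For any hereditary heart, \eqref{eq:level} now gives
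\[\ell(X)\le\ell(B)\le\ell(Z)\le\ell(X).\]
So $X$ and $Z$ have the same level, and no shift of $X$ is projective in that heart. Hence $R$ is not derived equivalent to a right hereditary ring.
\end{expl}

We do not know whether the classification extends to artinian rings without a polynomial identity.

\begin{thebibliography}{HRS}

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[BK]{BK} A.~I.~Bondal and M.~M.~Kapranov, \emph{Representable functors, Serre functors, and reconstructions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 1183--1205.

\bibitem[BF]{BF} R.-O.~Buchweitz and H.~Flenner, \emph{Strong global dimension of commutative rings and schemes}, arXiv:1307.4288.

\bibitem[CN]{CN} D.~Chan and A.~Nyman, \emph{Species and non-commutative $\mathbb P^1$'s over non-algebraic bimodules}, arXiv:1510.04626.

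\bibitem[CR]{CR} X.-W.~Chen and C.~M.~Ringel, \emph{Hereditary triangulated categories}, J. Noncommut. Geom. \textbf{12} (2018), 1425--1444.

\bibitem[CF]{CF} R.~R.~Colby and K.~R.~Fuller, \emph{Tilting, cotilting, and serially tilted rings}, Comm. Algebra \textbf{18} (1990), 1585--1615.

\bibitem[Co]{Co} J.~H.~Cozzens, \emph{Homological properties of the ring of differential polynomials}, Bull. Amer. Math. Soc. \textbf{76} (1970), 75--79.

\bibitem[DR]{DR} V.~Dlab and C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. \textbf{6} (1976), no.~173.

\bibitem[DS]{DS} P.~Dowbor and D.~Simson, \emph{Quasi-Artin species and rings of finite representation type}, J. Algebra \textbf{63} (1980), 435--443.

\bibitem[GL]{GL} W.~Geigle and H.~Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra \textbf{144} (1991), 273--343.

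\bibitem[H]{H} D.~Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. \textbf{144} (2001), 381--398.

\bibitem[HR1]{HR1} D.~Happel and I.~Reiten, \emph{Hereditary categories with tilting object}, Math. Z. \textbf{232} (1999), 559--588.

\bibitem[HR2]{HR2} D.~Happel and I.~Reiten, \emph{Hereditary abelian categories with tilting object over arbitrary base fields}, J. Algebra \textbf{256} (2002), 414--432.

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem[HRi]{HRi} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. \textbf{274} (1982), 399--443.

\bibitem[Kel]{Kel} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994), 63--102.

\bibitem[Ker]{Ker} O.~Kerner, \emph{Representations of wild quivers}, CMS Conf. Proc. \textbf{19} (1996), 65--107.

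\bibitem[L]{L} H.~Lenzing, \emph{Hereditary noetherian categories with a tilting complex}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1893--1901.

\bibitem[MR]{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian Rings}, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

\bibitem[Ric]{Ric} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. \textbf{39} (1989), 436--456.

\bibitem[R1]{R1} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\bibitem[R2]{R2} C.~M.~Ringel, \emph{The canonical algebras}, with an appendix by W.~Crawley-Boevey, Banach Center Publ. \textbf{26}, Part 1 (1990), 407--432.

\bibitem[R3]{R3} C.~M.~Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, Contemp. Math. \textbf{171} (1994), 339--352.

\bibitem[Ro]{Ro} J.~C.~Robson, \emph{Idealizers and hereditary Noetherian prime rings}, J. Algebra \textbf{22} (1972), 45--81.

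\bibitem[RS]{RS} J.~C.~Robson and L.~W.~Small, \emph{Hereditary prime P.I. rings are classical hereditary orders}, J. London Math. Soc. \textbf{8} (1974), 499--503.

\bibitem[SZ]{SZ} J.~T.~Stafford and J.~J.~Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem[SKT]{SKT} J.~\v S\v tov\'\i\v cek, O.~Kerner and J.~Trlifaj, \emph{Tilting via torsion pairs and almost hereditary noetherian rings}, arXiv:0903.5454.

\end{thebibliography}

\end{document}
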